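\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\Gs}{\G^{\sigma}}
\newcommand{\Hs}{\Hh^{\sigma}}
\newcommand{\Rs}{R^{\sigma}}
\newcommand{\fm}{(\cdot,\cdot)}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}

\title[Fixed point subalgebras of EALAs]{A short proof of the structure
theorem for fixed point subalgebras of extended affine Lie algebras}
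\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azam, Berman and Yousofzadeh decomposed the fixed points of a suitable
periodic automorphism of an extended affine Lie algebra into subalgebras
with indecomposable root systems, an abelian part, and a part commuting
with the core. We give a short proof of their full theorem. The
subalgebras are cut out by subgroups of the root lattice, and their Cartan
subalgebras are given by one formula involving complex conjugation. No
analysis of the root systems of the summands is needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a 1955 theorem of Borel and Mostow \cite{BM}, taking the fixed points
of a periodic automorphism turns a finite dimensional complex simple Lie
algebra into a reductive one. These simple algebras, like the affine
Kac--Moody algebras, belong to the class of \emph{extended affine Lie
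algebras} (EALAs) studied in \cite{AABGP}. Azam, Berman and Yousofzadeh
\cite{ABY} found the form that the theorem takes in this class. Under
natural conditions on an automorphism $\sigma$ of an EALA $\G$, the fixed
points decompose as
\[
\Gs=\Big(\sum_{i=1}^k\Gs_i\Big)\oplus\W\oplus\I .
\]
Here each $\Gs_i$ is an EALA except that it may have isolated roots, $\W$
is abelian and commutes with every $\Gs_i$, and $\I$ commutes with the
core of $\Gs$. We give a simpler proof of all six parts of their result,
which is Theorem \ref{main} below.

The proof in \cite{ABY} goes from root systems to algebras. It first
shows, by a case analysis of root strings, that an abstract extended
affine root system breaks into subsystems. For each subsystem it passes to
the finite quotient root system, lifts a base, and describes the isotropic
roots by a semilattice. It builds the Cartan subalgebras from these data
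through a series of choices of complements. Finally it shows that $\Gs_i$
is a subalgebra by computing the algebra that its root spaces generate.
Azam \cite{A} follows the same route for generalized reductive Lie
algebras. Fixed points have also been studied for root graded Lie algebras
\cite{Y}, and for invariant affine reflection algebras \cite{AHY}, where
an analogue of part (i) of the theorem is proved.

We construct the algebras first. Three observations replace the steps just
listed.
\begin{enumerate}
\item Each connected component of the set of nonisotropic roots generates
a group, and $\Gs_i$ is made from the roots in that group. Closure under
brackets is then immediate. These roots form a root system because they
are the roots of a Lie algebra.
\item For any subspace $T$ of a nondegenerate complex quadratic space, the
space $T+\overline{\rad T}$ is nondegenerate, and this construction
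commutes with sums of orthogonal subspaces. This gives the Cartan
subalgebras, their dimensions, and the complement $\W$.
\item The identity $(\alpha,\alpha+\beta)-(\alpha,\beta)=(\alpha,\alpha)$
gives all the assertions about isolated roots and about cores.
\end{enumerate}

The remaining ingredients are known. The averaging argument in Proposition
\ref{average} is essentially that of \cite[Lemmas 3.23, 3.32, 3.33]{ABP}
and \cite{ABY}. The $\mathfrak{sl}_2$ argument in Lemma \ref{criterion} is
standard (compare \cite[Theorem I.1.29]{AABGP}). Connected components are
defined as in \cite[\S1]{A}. Lemma \ref{hull}(i) is an explicit form of
the classical nonsingular completion of a subspace
\cite[Chapter III]{Ar}. We prove all of these. Apart from finite
dimensional $\mathfrak{sl}_2$ theory, the proof quotes only Theorem
\ref{input}. That theorem lists three basic properties of the roots of the
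given EALA; they involve no automorphism and are also used in \cite{ABY}.

Section 1 contains the terminology for root systems and the linear algebra
lemma. The theorem is proved in Section 2. Section 3 illustrates the
decomposition with two affine examples.

\section{Terminology and prerequisites}

Let $P$ be a subset of a vector space with a symmetric bilinear form
$\fm$. We write $\langle P\rangle$, $\RR P$ and $\CC P$ for its spans over
$\ZZ$, $\RR$ and $\CC$, and we put
\[
P^0=\{\alpha\in P\mid(\alpha,\alpha)=0\},\qquad P^\times=P\setminus P^0 .
\]
Elements of $P^0$ are called \emph{isotropic}. If $\V$ is a real space
with a positive semidefinite form, then $\V^0$ is its radical, by the
Cauchy--Schwarz inequality.

We use the definition of \cite{ABY}, which does not include
irreducibility.

\begin{DEF}
Let $\V$ be a finite dimensional real space with a nonzero positive
semidefinite symmetric bilinear form. An \emph{extended affine root
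system} (EARS) in $\V$ is a discrete spanning set $R=-R$ with the
\emph{string property}: for $\alpha\in R^\times$ and $\beta\in R$ there
are integers $d,u\ge0$ such that
\[
\{n\in\ZZ\mid\beta+n\alpha\in R\}=\{-d,\dots,u\},\qquad
d-u=2(\beta,\alpha)/(\alpha,\alpha).
\]
Its \emph{rank} is $\dim\V/\V^0$ and its \emph{nullity} is $\dim\V^0$. It
is \emph{reduced} if $2\alpha\notin R$ for all $\alpha\in R^\times$, and
\emph{indecomposable} if $R^\times$ is not the union of two nonempty
orthogonal subsets. A root $\delta\in R^0$ is \emph{isolated} if
$\alpha+\delta\notin R$ for all $\alpha\in R^\times$. The set of isolated
roots is denoted by $R_{\iso}$.
\end{DEF}

For the rest of this section, $E$ is a finite dimensional complex space
with a nondegenerate symmetric bilinear form.

\begin{DEF}\label{admissible}
A subset $P$ of $E$ is \emph{admissible} if
\begin{itemize}
\item[(a)] the form is real valued and positive semidefinite on $\RR P$,
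\item[(b)] the numbers $(\alpha,\alpha)$, $\alpha\in P$, are bounded,
\item[(c)] the group $\langle P\rangle$ is discrete in $E$.
\end{itemize}
\end{DEF}

Clearly a subset of an admissible set is admissible.

Fix an orthonormal basis of $E$, and let $x\mapsto\bar x$ be complex
conjugation of coordinates. Then $(x,\bar x)>0$ for $x\ne0$. For a
subspace $T$ of $E$, define the subspaces
\[
\rad T=T\cap T^\perp,\qquad \widehat T=T+\overline{\rad T}.
\]

\begin{lem}\label{hull}
{\rm(i)} The form is nondegenerate on $\widehat T$, and
$\dim\widehat T=\dim T+\dim\rad T$.

{\rm(ii)} If $T=T_1+\dots+T_k$ with $(T_i,T_j)=0$ for $i\neq j$, then
$\widehat T=\widehat T_1+\dots+\widehat T_k$.
\end{lem}

\begin{proof}
(i) Let $t\in T$ and $z\in\rad T$, and suppose that $t+\bar z$ is
orthogonal to $\widehat T$. Pairing with $z$ gives $(z,\bar z)=0$, so
$z=0$. Then $t\in\rad T$, and pairing with $\bar t\in\widehat T$ gives
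$t=0$. This proves nondegeneracy. Applied when $t+\bar z=0$, it also shows
that the sum defining $\widehat T$ is direct.

(ii) Let $t=\sum_i t_i$ with $t_i\in T_i$. For $x\in T_j$ we have
$(t,x)=(t_j,x)$. So $t\in\rad T$ if and only if $t_j\in\rad T_j$ for every
$j$. Thus $\rad T=\sum_j\rad T_j$, and the claim follows.
\end{proof}

\section{Fixed point subalgebras}

Let $\G$ be a complex Lie algebra with a bilinear form $\fm$ and a
subalgebra $\Hh$. The first two axioms of an EALA are:
\begin{itemize}
\item[EA1.] The form is invariant, symmetric and nondegenerate.
\item[EA2.] $\Hh$ is nonzero, finite dimensional and equal to its
centralizer $C_\G(\Hh)$, and $\ad\Hh$ is diagonalizable on $\G$.
\end{itemize}
By invariance, two weight spaces of $\Hh$ are orthogonal unless their
weights are opposite. Opposite weight spaces are therefore paired
nondegenerately. In particular the form is nondegenerate on $\Hh$, and we
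use it to \emph{regard roots as elements of} $\Hh$. Thus
\[
\G_\alpha=\{x\in\G\mid[h,x]=(h,\alpha)x\text{ for all }h\in\Hh\},
\qquad \G_0=\Hh,
\]
and the root system $R=\{\alpha\in\Hh\mid\G_\alpha\ne0\}$ satisfies
$R=-R$. Since $(h,[x,y])=([h,x],y)$, we have
\begin{equation}\label{bracket}
[x,y]=(x,y)\alpha\qquad(x\in\G_\alpha,\ y\in\G_{-\alpha}).
\end{equation}
The triple $(\G,\fm,\Hh)$ is an \emph{EALA} if it also satisfies:
\begin{itemize}
\item[EA3.] $\ad x$ is locally nilpotent whenever $x\in\G_\alpha$ and
$\alpha\in R^\times$.
\item[EA4.] $R$ is discrete.
\item[EA5.] (a) $R$ is indecomposable, and (b) $R_{\iso}=\emptyset$.
\end{itemize}
For any triple satisfying EA1--EA4, the \emph{core} $\G_c$ is the
subalgebra generated by the spaces $\G_\alpha$, $\alpha\in R^\times$.

\begin{thm}[\cite{AABGP}]\label{input}
After the form of an EALA is multiplied by a suitable nonzero scalar, it
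is real valued and positive semidefinite on $\V=\RR R$, the image of $R$
in $\V/\V^0$ is finite, and $\langle R\rangle$ is a lattice in $\V$. In
particular $R$ is admissible.
\end{thm}

See \cite[Chapter I, \S2, especially Theorem 2.14]{AABGP} for the first
two properties and \cite[II.2.18]{AABGP} for the third. As usual, the form
of an EALA is taken with this normalization. An EALA is called
\emph{nondegenerate} if $\dim_\CC\CC\V^0=\dim_\RR\V^0$.

The next lemma will be applied both to the fixed point algebra and to its
summands.

\begin{lem}\label{criterion}
Let $(\G,\fm,\Hh)$ be any triple satisfying {\rm EA1} and {\rm EA2} whose
root system $R$ is admissible, with $R^\times\ne\emptyset$. Then {\rm EA3}
and {\rm EA4} hold, and $R$ is a reduced EARS in $\RR R$.
\end{lem}

\begin{proof}
Discreteness follows from Definition \ref{admissible}(c). Let
$\alpha\in R^\times$ and $\beta\in R$. Since
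$(\beta+n\alpha,\beta+n\alpha)\to\infty$ as $|n|\to\infty$, only finitely
many summands of $M=\bigoplus_{n\in\ZZ}\G_{\beta+n\alpha}$ are nonzero.
This gives EA3.

Choose $e\in\G_\alpha$ and $f\in\G_{-\alpha}$ with
$(e,f)=2/(\alpha,\alpha)$. By \eqref{bracket}, the elements $e$,
$h=2\alpha/(\alpha,\alpha)$, $f$ form an $\mathfrak{sl}_2$-triple. On $M$
the elements $e,f$ act nilpotently, and $h$ acts on the $n$th summand by
$(\beta,h)+2n$. So $M$ is a sum of finite dimensional
$\mathfrak{sl}_2$-modules. Its weights are finitely many integers of the
same parity, and hence form a string $-r,-r+2,\dots,r$. Writing
$-r=(\beta,h)-2d$ and $r=(\beta,h)+2u$ gives the string property.

Now take $\beta=0$. Then $(\ad f)^4$ is injective on the space
$\G_{2\alpha}$ of weight $4$. But
$(\ad f)^2\G_{2\alpha}\subseteq[f,\G_\alpha]=\CC h$ by \eqref{bracket},
and $(\ad f)^2h=0$. Hence $\G_{2\alpha}=0$.
\end{proof}

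From now on $(\G,\fm,\Hh)$ is an EALA and $\sigma$ is an automorphism of
$\G$. We write $\Gs$ and $\Hs$ for the fixed points of $\sigma$ in $\G$
and $\Hh$, and we assume:
\begin{itemize}
\item[A1.] $\sigma^m=1$ for some $m\ge1$.
\item[A2.] $\sigma(\Hh)=\Hh$.
\item[A3.] $\sigma$ preserves the form.
\item[A4.] $C_{\Gs}(\Hs)=\Hs$.
\end{itemize}

\begin{pro}\label{average}
The form is nondegenerate on $\Gs$ and on $\Hs$. The algebra $\Gs$ is the
direct sum of its weight spaces $\Gs_\alpha$ for $\Hs$, and its set of
weights $\Rs\subseteq\Hs$ is admissible.
\end{pro}

\begin{proof}
The operator $\pi=\frac1m\sum_{j=0}^{m-1}\sigma^j$ maps $\G$ onto $\Gs$
and $\Hh$ onto $\Hs$. By A3,
\[
(x,\pi y)=(x,y)\qquad(x\in\Gs,\ y\in\G).
\]
This gives both nondegeneracy statements. It also shows that $\Hs$ acts on
$\G_\alpha$ with weight $\pi\alpha$. So the $\Hs$-submodule $\Gs$ of $\G$
is a sum of weight spaces, and $\Rs\subseteq\pi(R)$.

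By A2 and A3 we have $\sigma(\G_\alpha)=\G_{\sigma\alpha}$. Hence
$\sigma(R)=R$ and $\pi(R)\subseteq\frac1m\langle R\rangle$. By Theorem
\ref{input}, $\pi(R)$ therefore satisfies (a) and (c) of Definition
\ref{admissible}. For $\alpha\in R$, the vectors $\pi\alpha$ and
$\alpha-\pi\alpha$ of $\V$ are orthogonal. So
$(\pi\alpha,\pi\alpha)\le(\alpha,\alpha)$, which gives (b).
\end{proof}

Assume from now on that $(\Rs)^\times\ne\emptyset$. Then $\Hs\neq0$, so
$(\Gs,\fm,\Hs)$ satisfies EA1 and EA2 by Proposition \ref{average} and A4.

Join two elements of $(\Rs)^\times$ by an edge when they are not
orthogonal, and let $\Delta_1,\dots,\Delta_k$ be the connected components
of this graph. There are finitely many, because pairwise orthogonal
nonisotropic vectors are linearly independent. The groups
$Q_i=\langle\Delta_i\rangle$ are pairwise orthogonal. Using the
construction of Lemma \ref{hull} in $E=\Hs$, put
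\begin{equation}\label{pieces}
\begin{gathered}
R_i=\Rs\cap Q_i,\qquad T_i=\CC R_i,\qquad \Hs_i=\widehat T_i,\qquad
\W=\Hs\cap\Big(\sum_i\Hs_i\Big)^{\perp},\\
\Gs_i=\Hs_i\oplus\bigoplus_{\alpha\in R_i\setminus\{0\}}\Gs_\alpha,
\qquad
\I=\bigoplus_{\beta\in\Rs\setminus\bigcup_iR_i}\Gs_\beta .
\end{gathered}
\end{equation}

\begin{lem}\label{separate}
{\rm(i)} $R_i^\times=\Delta_i$.

{\rm(ii)} If $\alpha\in\Delta_i$ and $\beta\in\Rs\setminus R_i$, then
$\alpha+\beta\notin\Rs$. In particular $[\Gs_\alpha,\Gs_\beta]=0$.
\end{lem}

\begin{proof}
(i) We have $\Delta_i\subseteq R_i$, and an element of $\Delta_j\cap Q_i$
with $j\ne i$ would be orthogonal to itself.

(ii) Suppose that $\alpha+\beta\in\Rs$. Since
$(\alpha,\alpha+\beta)-(\alpha,\beta)=(\alpha,\alpha)\ne0$, one of the
roots $\alpha+\beta$, $\beta$ is not orthogonal to $\alpha$. That root is
nonisotropic by semidefiniteness, so it lies in $\Delta_i$. In both cases
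$\beta\in Q_i$, a contradiction.
\end{proof}

\begin{pro}\label{summand}
$\Gs_i$ is a subalgebra of $\Gs$, and $(\Gs_i,\fm,\Hs_i)$ satisfies
{\rm EA1--EA5(a)}. Its root system is $R_i$, which is an indecomposable
reduced EARS.
\end{pro}

\begin{proof}
Let $\alpha,\beta\in R_i\setminus\{0\}$. Since $Q_i$ is a group,
$\alpha+\beta$ lies in $R_i$ whenever it lies in $\Rs$. Also
$[\Gs_\alpha,\Gs_{-\alpha}]\subseteq\CC\alpha\subseteq\Hs_i$ by
\eqref{bracket} for $\Gs$. Thus $\Gs_i$ is a subalgebra.

The form is nondegenerate on $\Hs_i$ by Lemma \ref{hull}(i), and
$R_i=-R_i$, so EA1 holds. Since $R_i$ lies in the nondegenerate space
$\Hs_i$, distinct elements of $R_i$ define distinct linear forms on
$\Hs_i$. So the sum defining $\Gs_i$ is its weight space decomposition,
with zero weight space $\Hs_i$. Hence EA2 holds and the root system is
$R_i$. This set is admissible because it lies in $\Rs$, and
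$R_i^\times=\Delta_i$ is nonempty and connected. Lemma \ref{criterion}
completes the proof.
\end{proof}

We can now prove the main theorem of \cite{ABY}. We write $\Gs_c$ for the
core of $\Gs$, and $l_i$ and $\nu_i$ for the rank and the nullity of
$R_i$.

\begin{thm}\label{main}
Let $\sigma$ be an automorphism of an EALA $(\G,\fm,\Hh)$ such that
{\rm A1--A4} hold and $(\Rs)^\times\ne\emptyset$. Then the objects in
\eqref{pieces} have the following properties.
\begin{itemize}
\item[(i)] The triple $(\Gs,\fm,\Hs)$ satisfies {\rm EA1--EA4}, and its
root system $\Rs$ is a reduced EARS.
\item[(ii)] $\Rs=\big(\bigcup_{i=1}^kR_i\big)\cup\Rs_{\iso}$. The $R_i$
are pairwise orthogonal, and each is an indecomposable reduced EARS.
\item[(iii)] $\Hs=\big(\sum_{i=1}^k\Hs_i\big)\oplus\W$, with
$(\Hs_i,\W)=0$ and $[\W,\Gs_i]=0$ for all $i$.
\item[(iv)] $\Gs=\big(\sum_{i=1}^k\Gs_i\big)\oplus\W\oplus\I$. Each
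$(\Gs_i,\fm,\Hs_i)$ satisfies {\rm EA1--EA5(a)}, and
$\I\subseteq C_{\Gs}(\Gs_c)$. If $\Rs_{\iso}=\emptyset$, then $\I=0$.
\item[(v)] $[(\Gs_i)_c,(\Gs_j)_c]=0$ for $i\ne j$, and
$\Gs_c=\sum_{i=1}^k(\Gs_i)_c$.
\item[(vi)] For nondegenerate $\G$, one has $\dim\Hs_i=l_i+2\nu_i$ for all
$i$.
\end{itemize}
\end{thm}

\begin{proof}
(i) This follows from Proposition \ref{average} and Lemma \ref{criterion}.

(ii) A root outside $\bigcup_iR_i$ lies in no $\Delta_i$, so it is
isotropic. It is isolated by Lemma \ref{separate}(ii). The rest follows
from $R_i\subseteq Q_i$ and Proposition \ref{summand}.

(iii) Let $T=\sum_iT_i$. By Lemma \ref{hull}, $\sum_i\Hs_i=\widehat T$ is
nondegenerate, so $\Hs=\widehat T\oplus\W$. By definition $\W$ is
orthogonal to $\Hs_i$, and hence to $R_i$. Therefore $[\W,\Gs_i]=0$.

(iv) The decomposition follows from (iii) and the root space decomposition
of $\Gs$. The axioms for $\Gs_i$ are in Proposition \ref{summand}. By
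Lemma \ref{separate}(ii), $\I$ commutes with the generators of $\Gs_c$.
The last assertion follows from (ii).

(v) The core $(\Gs_i)_c$ is generated by the spaces $\Gs_\alpha$ with
$\alpha\in\Delta_i$. By Lemma \ref{separate}, these commute with the
generators of $(\Gs_j)_c$ for $j\ne i$. So the cores commute, and their
sum is a subalgebra of $\Gs_c$ containing all the generators of $\Gs_c$.

(vi) Put $\V_i=\RR R_i$, and choose an orthonormal basis
$v_1,\dots,v_{l_i}$ of a complement of $\V_i^0$ in $\V_i$. Then
$T_i=\CC v_1\oplus\dots\oplus\CC v_{l_i}\oplus\CC\V_i^0$ and
$\rad T_i=\CC\V_i^0$. By Lemma \ref{hull}(i),
\[
\dim\Hs_i=l_i+2\dim_\CC\CC\V_i^0 .
\]
If $\G$ is nondegenerate, then vectors of $\V^0$ that are independent over
$\RR$ remain independent over $\CC$. Since $\V_i^0\subseteq\V^0$, we get
$\dim_\CC\CC\V_i^0=\nu_i$.
\end{proof}

\begin{rem}
(i) Our $R_i$, $\I$, $l_i$ and $\nu_i$ are those of \cite{ABY}. There one
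first adjoins to $\Delta_i$ the isotropic roots $\delta$ with
$\alpha+\delta\in\Rs$ for some $\alpha\in\Delta_i$, and then adjoins all
isotropic roots in the $\ZZ$-span of the result. By Lemma \ref{separate}
this gives $\Rs\cap Q_i$. The spaces $\Hs_i$ and $\W$ depend on choices in
both treatments.

(ii) In the 2003 preprint of \cite{ABY}, the last hypothesis in part (iv)
is printed as $R_{\iso}=\emptyset$, which holds for every EALA. Example
\ref{twisted} shows that, for the space $\I$ defined there, it must be
read as $\Rs_{\iso}=\emptyset$. One can nevertheless always achieve
$\I=0$ by enlarging the summands. Our proof uses only that the $Q_i$ are
pairwise orthogonal groups, generated by elements of $\Rs$, with
$\Delta_i\subseteq Q_i$. So it also applies to
$Q_i=\langle\Delta_i\cup(\Rs)^0\rangle$. It then gives (i)--(vi) for the
enlarged $R_i$, with $\I=0$.

(iii) The proof is unchanged if $\sigma$ is replaced by a finite group of
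automorphisms that preserve $\Hh$ and the form, provided its fixed points
satisfy A4. One takes for $\pi$ the average over the group.
\end{rem}

\section{Examples}

Let $\G$ be an affine Kac--Moody algebra with its standard form and Cartan
subalgebra, and let $\delta$ generate its isotropic roots. The root
systems below can be read from \cite[Chapter 6]{K}. As in
\cite[\S3]{ABY}, a homomorphism $\phi:\langle R\rangle\to\{\pm1\}$ defines
an automorphism $\sigma$ acting on $\G_\alpha$ by $\phi(\alpha)$. It
satisfies A1--A4, with $\Hs=\Hh$ and $\Rs=R\cap\ker\phi$.

\begin{exa}
In type $C_2^{(1)}$ we have
$R=\{0,\pm\epsilon_1\pm\epsilon_2,\pm2\epsilon_1,\pm2\epsilon_2\}
+\ZZ\delta$, where $(\epsilon_1,\epsilon_2)=0$. Let
$\phi(a\epsilon_1+b\epsilon_2+n\delta)=(-1)^a$. Then $k=2$ and
\[
R_i=\{0,\pm2\epsilon_i\}+\ZZ\delta,\qquad
\Hs_i=\CC\epsilon_i\oplus\CC\delta\oplus\CC\bar\delta,\qquad \W=\I=0 .
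\]
Both summands contain $\delta$, $\bar\delta$ and every $\G_{n\delta}$ with
$n\ne0$. So the sums over $i$ in Theorem \ref{main} need not be direct.
\end{exa}

\begin{exa}\label{twisted}
In type $A_2^{(2)}$ we have
\[
R=\ZZ\delta\cup(\pm\epsilon+\ZZ\delta)\cup
(\pm2\epsilon+\delta+2\ZZ\delta).
\]
Let $\phi(a\epsilon+n\delta)=(-1)^a$. Then $k=1$ and
$\Rs=\ZZ\delta\cup\Delta_1$, where
$\Delta_1=\pm2\epsilon+\delta+2\ZZ\delta$. The group
$Q_1=\ZZ(2\epsilon+\delta)\oplus2\ZZ\delta$ contains no odd multiple of
$\delta$. Hence $\I=\bigoplus_{n\text{ odd}}\G_{n\delta}$ is nonzero,
although $R$ itself has no isolated roots.
\end{exa}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and
A. Pianzola, \emph{Extended affine Lie algebras and their root systems},
Mem. Amer. Math. Soc. 126 (1997), no.~603.

\bibitem[ABP]{ABP} B. Allison, S. Berman and A. Pianzola, \emph{Covering
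algebras I: Extended affine Lie algebras}, J. Algebra 250 (2002),
485--516; arXiv:math/0103133.

\bibitem[Ar]{Ar} E. Artin, \emph{Geometric Algebra}, Interscience, New
York, 1957.

\bibitem[A]{A} S. Azam, \emph{Generalized reductive Lie algebras:
connections with extended affine Lie algebras and Lie tori}, Canad. J.
Math. 58 (2006), 225--248; arXiv:math/0403013.

\bibitem[ABY]{ABY} S. Azam, S. Berman and M. Yousofzadeh, \emph{Fixed
point subalgebras of extended affine Lie algebras}, J. Algebra 287 (2005),
351--380. Our references are to the 2003 preprint, arXiv:math/0309248.

\bibitem[AHY]{AHY} S. Azam, S. R. Hosseini and M. Yousofzadeh,
\emph{Extended affinization of invariant affine reflection algebras},
Osaka J. Math. 50 (2013), 1039--1072; arXiv:1105.1679.

\bibitem[BM]{BM} A. Borel and G. D. Mostow, \emph{On semi-simple
automorphisms of Lie algebras}, Ann. of Math. (2) 61 (1955), 389--405.

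\bibitem[K]{K} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third
edition, Cambridge University Press, 1990.

\bibitem[Y]{Y} M. Yousofzadeh, \emph{Fixed point subalgebras of root
graded Lie algebras}, Osaka J. Math. 46 (2009), 611--643.

\end{thebibliography}

\end{document}
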